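\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\C P}
\newcommand{\RP}{\R P}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\Fuk}{\mathcal{F}uk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real Lagrangians and Frobenius splitting]{The closed-open string map for real Lagrangians and Frobenius splitting}
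\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply connected monotone symplectic manifold with an anti-symplectic involution, we show that the closed-open string map of the fixed Lagrangian detects the mod~2 genus zero Gromov--Witten invariants with two conjugate insertions and any number of real ones. If cohomology is spanned by real cycles, it follows that the real Lagrangian split-generates the Fukaya category in characteristic two whenever quantum cohomology is Frobenius split.

No group action is needed, and disks of Maslov index one are allowed. We deduce split-generation for the real loci of all toric Fano varieties, of split del Pezzo surfaces of degrees four and five, and of a series of non-toric complete intersections.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview of main results}
Throughout the paper, $X$ is a compact, simply connected, monotone symplectic manifold of dimension $2n$, and $\tau$ is an anti-symplectic involution of $X$ with non-empty fixed locus $L$. We call $L$ a real Lagrangian; the main examples are the real points of Fano varieties. Doubling a disk shows that $L$ is monotone. Over a field $\K$ of characteristic~2, it defines an object of the ungraded Fukaya category $\Fuk(X)_0$. The closed-open string map
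$$
\CO^*\colon QH^*(X)\to HH^*(L,L)
$$
is a unital algebra map to the Hochschild cohomology of the Fukaya $A_\infty$ algebra of $L$. When it is injective, $L$ split-generates $\Fuk(X)_0$. One would like to know for which real manifolds this happens, so that a single canonical Lagrangian controls the whole category.

The question has been studied for toric varieties of minimal Chern number at least~2. Haug \cite{Ha13} identified $HF^*(L,L)$ with $QH^*(X)$. Tonkonog \cite[Theorem~1.13]{To18} showed that the zeroth-order part $\CO^0$ then becomes the Frobenius map $a\mapsto a^2$, which has a kernel as soon as $QH^*(X)$ has nilpotents. Using Hamiltonian loops to compute a first-order term, he nevertheless proved that $\CO^*$ is injective for $\RP^n$ and for a family of varieties of Picard rank two. Evans and Lekili \cite{EL19} proved split-generation for orientable real toric Lagrangians. J.~Smith \cite[Theorem~E]{Sm26} removed orientability, by extending the Frobenius formula to Floer cohomology with coefficients in $\K[H_1(L;\Z/2)]$. These arguments rely on the torus action. The case of minimal Chern number one, where $L$ bounds disks of Maslov index one, is left open in \cite[Section~1.5]{Sm26}.

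We show that the link between $\CO^*$ and Frobenius holds for arbitrary real Lagrangians, and that it extends to big quantum cohomology. This gives a criterion for split-generation which involves only the ordinary Gromov--Witten invariants of $X$.

Two definitions are needed. A \emph{real cycle} is an equivariant smooth map $g\colon Z\to X$ from a closed even-dimensional manifold with an involution, such that every component of the fixed locus of $Z$ has dimension $\frac12\dim Z$. The Poincar\'e dual of $g_*[Z]$ in $H^*(X;\FF)$ is called a \emph{real class}. For example, a subvariety defined over $\R$ gives a real class after resolving its singularities; compare \cite{BH61}. Next, a commutative $\FF$-algebra $B$ is \emph{Frobenius split} \cite{MR85} if there is an additive map $\varphi\colon B\to B$ with
$$
\varphi(1)=1,\qquad \varphi(x^2y)=x\,\varphi(y).
$$
Smooth algebras are Frobenius split, and so are many singular ones, such as Stanley--Reisner rings; see \cite{BK05}.

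\begin{theorem}
\label{th:split}
Suppose $H^*(X;\FF)$ is spanned by real classes, and the small quantum cohomology of $X$ with coefficients in the group ring $\FF[H_2(X;\Z)]$ is Frobenius split. Then $\CO^*$ is injective, and $L$ split-generates $\Fuk(X)_0$.
\end{theorem}

The first application completes the toric case. It places no restriction on the Chern number, and the involution need not be the standard one.

\begin{proposition}
\label{prop:toric}
Let $X$ be a compact monotone toric manifold, and suppose $\tau$ acts by $-1$ on $H^2(X;\Z)$, as complex conjugation does. Then $\CO^*$ is injective, and $L$ split-generates $\Fuk(X)_0$.
\end{proposition}

The next varieties are neither toric nor homogeneous.

\begin{proposition}
\label{prop:nontoric}
The map $\CO^*$ is injective, and $L$ split-generates $\Fuk(X)_0$, in the following cases.
\begin{enumerate}
\item[(a)] $X$ is a del Pezzo surface of degree $4$ or $5$, and $\tau$ acts by $-1$ on $H^2(X;\Z)$. For example, $X$ may be the blow-up of $\CP^2$ at four or five general real points.
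\item[(b)] $\tau$ is complex conjugation on
$$
X=\Big\{\sum_{j=0}^m x_jy_j=\sum_{j=0}^m\lambda_jx_jy_j=0\Big\}\subset\CP^m\times\CP^m,
$$
where $m\ge 3$ and the $\lambda_j$ are distinct real numbers.
\end{enumerate}
\end{proposition}

Some hypothesis on the real structure is necessary. The manifolds in (b) carry other involutions whose fixed loci do not split-generate, see Proposition~\ref{prop:fail}. Injectivity of $\CO^*$ has the following geometric consequence.

\begin{corollary}
\label{cor:nondisp}
Suppose $\CO^*$ is injective, as in any of the cases above. Let $K\subset X$ be a closed monotone Lagrangian of minimal Maslov number at least $2$, with a rank one local system over $\K$ such that $HF^*(K,K)\neq0$. Then $K\cap L\neq\emptyset$, whatever the obstruction number of $K$.
\end{corollary}

All of these statements are derived from the main theorem, which we now state. We write $\langle\,\cdots\rangle_\beta\in\FF$ for the genus zero Gromov--Witten invariants in the class $\beta\in H_2(X;\Z)$, as defined in \cite[Chapter~7]{MS12}, with insertions from $H^*(X;\FF)$.

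\begin{theorem}
\label{th:main}
Let $L\subset X$ be a real Lagrangian, of any minimal Maslov number.
\begin{enumerate}
\item[(a)] Let $z_0,\ldots,z_r$ be real classes, where $r\ge0$ and $z_1,\ldots,z_r$ have positive degree. There is a linear map $\theta\colon HH^*(L,L)\to\K$ such that
\begin{equation}
\tag{$*$}
\theta(\CO^*(a))=\sum_\beta\,\langle a,\tau^*a,z_0,\ldots,z_r\rangle_\beta
\quad\text{for each } a\in H^*(X;\FF).
\end{equation}
\item[(b)] Suppose that for each non-zero $a\in H^*(X;\FF)$, the right hand side of $(*)$ is non-zero for some such $z_0,\ldots,z_r$. Then $\CO^*$ is injective, and $L$ split-generates $\Fuk(X)_0$.
\end{enumerate}
\end{theorem}

Real classes are $\tau$-invariant. If they span cohomology, the case $r=0$ of $(*)$ is the pairing of the quantum square of $a$ with $z_0$, which is the counterpart of Tonkonog's formula. The hypothesis of (b) then says that no non-zero class squares to zero in big quantum cohomology, taken modulo the squares of the bulk parameters.

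\smallskip
{\it Outline of proof.} Let $Y_i$ be the fixed locus of a real cycle representing $z_i$. We deform the object $L$ over $\K[t_1,\ldots,t_r]/(t_1^2,\ldots,t_r^2)$ by allowing holomorphic curves to carry a boundary point on $Y_i$, at the price of a factor $t_i$. Such a constraint does not depend on the direction in which the boundary is traversed, so every disk bubble cancels with its mirror image. The deformation does not change Hochschild cohomology, and the zeroth-order closed-open map of the deformed object counts real rational curves. The other rational curves come in conjugate pairs, which gives $(*)$.

\begin{remark}
Several ingredients have a history. Cancelling disks by reflection is due to Oh \cite{Oh95} and Fukaya, Oh, Ohta and Ono \cite{FOOO17}. Alston and Amorim \cite{AA12} proved that real toric Lagrangians are unobstructed in any Chern number. Reflection also underlies the real curve counts of \cite{So06,Ch08}, which extend \cite{We05}. The idea of detecting $\CO^*$ through $\CO^0$ with coefficients is Smith's \cite{Sm26}. When all the $Y_i$ are hypersurfaces, our deformation is a local system of the kind he uses. Cycles of higher codimension play the role of a bounding cochain, and we use them for Proposition~\ref{prop:nontoric}(b).
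\end{remark}

\subsection{The split-generation criterion}
The objects of $\Fuk(X)_0$ are $L$, with the trivial local system, and the closed monotone Lagrangians $K$ of minimal Maslov number at least~2 with rank one local systems, whose weighted count $w(K)$ of Maslov index~2 disks vanishes. The number $w(K)$ is called the obstruction number. No orientations or gradings are imposed. If $L$ has minimal Maslov number at least~2, this is the usual category.

\begin{theorem}
\label{th:criterion}
If $\CO^*\colon QH^*(X)\to HH^*(L,L)$ is injective, then $L$ split-generates $\Fuk(X)_0$.
\end{theorem}

This is Abouzaid's criterion \cite{Ab10}, in the monotone form due to Ritter and Smith \cite{RS17} and Sheridan \cite[Corollary~2.19]{Sh16}. The ungraded version is stated in \cite[Theorem~1.10(b)]{To18} and \cite[Section~1.5]{Sm26}. In Section~\ref{sec:bubbles} we show that the category, the map $\CO^*$ and the criterion all extend to a real Lagrangian of minimal Maslov number one.

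\begin{proof}[Proof of Corollary~\ref{cor:nondisp}]
Suppose $K\cap L=\emptyset$. With small Hamiltonian perturbations, $CF^*(K,L)=CF^*(L,K)=0$. The equality $w(K)=w(L)$ enters the construction of the category and the proof of Theorem~\ref{th:criterion} only to ensure that the differentials on these two complexes square to zero. So the theorem applies to the category with objects $K$ and $L$. The unit of $K$ therefore factors through a twisted complex built from $L$. It must vanish, contrary to $HF^*(K,K)\ne0$.
\end{proof}

\subsection{Split-generation from Frobenius splitting}
We end the introduction by deducing Theorem~\ref{th:split} and Proposition~\ref{prop:toric} from Theorem~\ref{th:main}. Call $\chi\colon H_2(X;\Z)\to\FF$ a \emph{weight} if it is a polynomial in the functions $\beta\mapsto D\cdot\beta$, where $D$ runs through the real classes of degree~2. By the divisor axiom, each expression
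\begin{equation}
\label{eq:weighted}
\vartheta(a)=\sum_\beta\chi(\beta)\,\langle a,\tau^*a,z_0,\ldots,z_r\rangle_\beta
\end{equation}
is a sum of right hand sides of $(*)$. If all classes of degree~2 are real, then every function on $H_2(X;\Z)\otimes\FF$ gives a weight.

\begin{proof}[Proof of Theorem~\ref{th:split}]
Let $B=H^*(X;\FF)\otimes\FF[H_2(X;\Z)]$ be the ring in the statement, with Novikov monomials $q^\beta$ and splitting $\varphi$. We have $\tau^*=\mathrm{id}$ on $H^*(X;\FF)$. Suppose that all right hand sides of $(*)$ vanish for some $a$. In \eqref{eq:weighted} take $r=0$, let $z_0$ be arbitrary, and let $\chi$ be the indicator function of a coset of $2H_2(X;\Z)$. We find that $a^2\in B$ becomes zero once we set $q^{2\beta}=1$ for all $\beta$. In other words,
$$
a^2=\sum_j(q^{\beta_j}-1)^2\,b_j
$$
for some classes $\beta_j$ and some $b_j\in B$. Applying $\varphi$ gives $a=\sum_j(q^{\beta_j}-1)\varphi(b_j)$. Setting all $q^\beta=1$, we get $a=0$. So Theorem~\ref{th:main}(b) applies.
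\end{proof}

\begin{lemma}
\label{lem:divisors}
If $\tau$ acts by $-1$ on $H^2(X;\Z)$, then the mod~$2$ reduction of any product of integral classes of degree~$2$ is real.
\end{lemma}

\begin{proof}
By assumption, every Hermitian line bundle on $X$ has an antilinear isometry $\tilde\tau$ covering $\tau$. Its square is multiplication by $e^{i\psi}$ for some $\psi\colon X\to\R$. An antilinear isometry of a line is an involution, so we can arrange that $\psi$ vanishes at a point of $L$. As $\tilde\tau$ commutes with its square, $\psi\circ\tau=-\psi$. Hence $e^{-i\psi/2}\tilde\tau$ is an involution.

Take a sum of $j\le n$ line bundles with such involutions, and a generic equivariant section. It is transverse to zero away from $L$. Its restriction to $L$ is a transverse section of a real bundle of rank $j$, and vanishes on a manifold of dimension $n-j$. Along this manifold, the derivative normal to $L$ is a family of real $j\times n$ matrices which can be perturbed freely. The non-surjective matrices have codimension $n-j+1$, so they do not occur. Thus the zero set is a real cycle, dual to the product of the first Chern classes.
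\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toric}]
The cohomology of $X$ is generated in degree~2, so it is spanned by real classes by Lemma~\ref{lem:divisors}. Let $D_1,\ldots,D_N$ be the toric divisors and $v_1,\ldots,v_N\in\Z^n$ the corresponding primitive vectors of the fan. Batyrev's presentation \cite{Ba93,MT06}, which holds over $\Z$ in the monotone case (see \cite{Sm20}), gives
$$
B\cong\FF[x_1^{\pm1},\ldots,x_N^{\pm1}]\Big/\Big(\sum_j\langle\xi,v_j\rangle x_j:\ \xi\in\Z^n\Big),
\qquad q^\beta=\prod_jx_j^{D_j\cdot\beta}.
$$
The relations are linear, so $B$ is a localisation of a polynomial ring. A polynomial ring is split by the map which sends $x^{2\alpha}$ to $x^\alpha$ and the other monomials to zero. A splitting extends to any localisation by $\varphi(b/s)=\varphi(bs)/s$. Now apply Theorem~\ref{th:split}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

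The right hand side of $(*)$ is additive in $a$. Indeed, conjugation of curves and the equalities $\tau^*z_i=z_i$ give
$$
\sum_\beta\langle a,\tau^*b,z_0,\ldots,z_r\rangle_\beta=\sum_\beta\langle\tau^*a,b,z_0,\ldots,z_r\rangle_\beta,
$$
so the cross terms cancel. It therefore suffices to check $(*)$ on a homogeneous basis. This also shows that (b) follows from (a) and Theorem~\ref{th:criterion}, because linear forms on $H^*(X;\FF)$ with no common kernel retain this property over $\K$.

Fix real cycles $g_i\colon Z_i\to X$ representing the $z_i$, and let $Y_i\subset Z_i$ be their fixed loci, so that $g_i(Y_i)\subset L$. By Thom's theorem, a basis element $a$ is dual to a map $f\colon A\to X$ from a closed manifold. Let $\bar A$ be a second copy of $A$, mapped by $\tau\circ f$, and let the involution exchange $A$ and $\bar A$. The classes $\beta$ that contribute to $(*)$ have Chern number $c$, where
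\begin{equation}
\label{eq:c}
2|a|+\sum_{i=0}^r|z_i|=2n+2c+2r.
\end{equation}

\subsection{Real curves and transversality}
Let $\J$ be the space of compatible almost complex structures with $d\tau\circ J=-J\circ d\tau$. For $J\in\J$, the conjugate of a $J$-holomorphic sphere $u$ is $\tau\circ u\circ\sigma$, where $\sigma(\zeta)=1/\bar\zeta$. We call $u$ \emph{real} if it equals its conjugate. Then $u(S^1)\subset L$, and we call $u|_{S^1}$ the real circle of $u$. A $J$-holomorphic disk $v$ with boundary on $L$ doubles to a real sphere, whose Chern number is the Maslov index $\mu(v)$.

\begin{lemma}
\label{lem:underlying}
The boundary of a non-constant $J$-holomorphic disk $v$ lies on the real circle of a simple real sphere $w$ with $c_1(w)\le\mu(v)$. Equality holds only if the double of $v$ is simple.
\end{lemma}

\begin{proof}
Write the double as $w\circ\phi$ with $w$ simple. The conjugate of $w$ has the same image as $w$, so $\tau\circ w=w\circ\sigma'$ for an antiholomorphic involution $\sigma'$. As $w$ is generically injective, $\phi\circ\sigma=\sigma'\circ\phi$. So $\sigma'$ fixes $\phi(S^1)$ pointwise, and after reparametrising $w$ we have $\sigma'=\sigma$. Finally, $\mu(v)=\deg\phi\cdot c_1(w)$, and $c_1(w)>0$ by monotonicity.
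\end{proof}

We use the real version of the basic transversality theorem.

\begin{lemma}
\label{lem:universal}
As $J$ varies in $\J$, the conjugation-invariant finite collections of distinct simple spheres form a regular universal moduli space. Evaluation at an invariant finite set of distinct points of the domain is a submersion. Its target has one factor $L$ for each fixed point, and one factor $X$ for each conjugate pair of points.
\end{lemma}

\begin{proof}
The proofs of \cite[Propositions~3.2.1 and~3.4.2]{MS12} only need variations of $J$ supported in small balls, each centred at the image of an injective point which lies on no other curve of the collection. A non-constant curve meets $L$ in a nowhere dense subset of its domain. So we may take each ball to be disjoint from its image under $\tau$, and extend the variation by symmetry. An equivariant element of the cokernel pairs with the extension to give twice its pairing with the original variation, and those proofs apply.
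\end{proof}

The lemma says nothing directly about a non-invariant nodal curve, whose components may be real or conjugate to one another. The following device reduces such curves to invariant ones. A \emph{configuration} $\Gamma$ consists of:
\begin{itemize}
\item a finite set of unparametrised simple $J$-holomorphic spheres;
\item a finite subset $P\subset X$;
\item a finite set of \emph{flags}. A flag is a point, either of the domain of one of the spheres or of one of $A,\bar A,Z_0,\ldots,Z_r$, whose image belongs to $P$.
\end{itemize}
The codimension of a flag is $2n$ minus the dimension of the manifold on which it lies. Put
$$
\ind\Gamma=\sum_{\text{spheres }u}\big(2n-6+2c_1(u)\big)+2n|P|-\sum_{\text{flags}}\mathrm{codim}.
$$
Conjugation acts on configurations, and we denote it by $\Gamma\mapsto\bar\Gamma$.

\begin{lemma}
\label{lem:index}
For generic $J\in\J$, generic $f$ and generic equivariant $g_i$, the invariant configurations of each combinatorial type are cut out transversely, and form a manifold of dimension $\frac12\ind\Gamma$. Moreover, $\ind\Gamma\ge0$ for every configuration, invariant or not.
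\end{lemma}

\begin{proof}
In an invariant configuration, the images of the flags can be moved independently, subject only to equivariance. For flags on spheres this is Lemma~\ref{lem:universal}, and for the others one perturbs $f$ and the $g_i$. Transversality follows from the Sard--Smale theorem.

A conjugate pair of spheres, points or flags contributes to the dimension half of what it contributes to the index. The same is true of a fixed one. An invariant sphere $u$ contributes $n-3+c_1(u)$, a point of $L$ contributes $n$, and a fixed flag contributes $-(n-1)$ on a sphere and $-|z_i|/2$ on $Z_i$. This proves the first claim. In particular, invariant configurations have non-negative index.

For any $\Gamma$, the configurations $\Gamma\cup\bar\Gamma$ and $\Gamma\cap\bar\Gamma$ are invariant. The index is a sum over the elements of three finite sets, so
$$
2\ind\Gamma=\ind\Gamma+\ind\bar\Gamma=\ind(\Gamma\cup\bar\Gamma)+\ind(\Gamma\cap\bar\Gamma)\ge0.\qedhere
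$$
\end{proof}

From now on $J$, $f$ and the $g_i$ are generic.

\begin{lemma}
\label{lem:no_degeneration}
Let $u$ be a connected nodal $J$-holomorphic curve of genus zero and total Chern number $c$. Suppose it passes through the images of $r+3$ points, one chosen in each of $A,\bar A,Z_0,\ldots,Z_r$. If $c>0$, then $u$ has exactly one non-constant component, this component is simple, and the $r+3$ images are distinct. If $c=0$, then $r=0$.
\end{lemma}

\begin{proof}
Suppose $c>0$. Take the $k\ge1$ distinct simple spheres underlying $u$, of total Chern number $c'\le c$. Let $P$ consist of the $r+3$ images, together with at most $k-1$ intersection points which connect the spheres. The incidence graph between the spheres and $P$ is connected. Choose a spanning tree, and a flag for each of its $k+|P|-1$ edges. Add the $r+3$ flags on the cycles. By \eqref{eq:c}, the resulting configuration has index
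$$
-2(k-1)-2(c-c')-2(k+r+2-|P|).
$$
None of the three terms is positive, so all vanish by Lemma~\ref{lem:index}. This is the first claim. If $c=0$, then $u$ is constant. Its image and the $r+3$ flags form a configuration of index $-2r$, so $r=0$.
\end{proof}

\subsection{Comparing real and complex curve counts}
Let $D$ be the unit disk. Let $\mathcal R$ be the space of $J$-holomorphic maps $v\colon(D,\partial D)\to(X,L)$ of Maslov index $c$, together with points $p_1,\ldots,p_r\in\partial D$, $\alpha\in A$ and $\eta_i\in Y_i$, such that
\begin{equation}
\label{eq:constraints}
v(0)=f(\alpha),\qquad v(p_i)=g_i(\eta_i)\quad(0\le i\le r),\qquad\text{where }p_0=1.
\end{equation}

\begin{proposition}
\label{prop:parity}
The space $\mathcal R$ is finite and regular, and $\#\mathcal R$ is congruent mod~$2$ to the right hand side of $(*)$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the space of $J$-holomorphic spheres $u$ of Chern number $c$, with points $p_1,\ldots,p_r\in S^2$, $\alpha,\alpha'\in A$ and $\eta_i\in Z_i$, such that
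$$
u(0)=f(\alpha),\qquad u(\infty)=\tau f(\alpha'),\qquad u(p_i)=g_i(\eta_i)\quad(0\le i\le r),
$$
where again $p_0=1$. This is the zero set of a Fredholm section $s$ over a Hilbert manifold, of index zero by \eqref{eq:c}. The section is equivariant for conjugation, which exchanges $\alpha$ and $\alpha'$. Doubling identifies $\mathcal R$ with the fixed part of $\mathcal S$.

By Lemma~\ref{lem:no_degeneration}, no bubbling occurs in $\mathcal S$. Indeed, a limit has at most one non-constant component. This cannot be a bubble, since at least two of the marked points $0,1,\infty$ would then have the same image. So $\mathcal S$ is compact. By Gromov compactness, the solutions for all nearby almost complex structures and cycles, symmetric or not, stay near $\mathcal S$. For generic such data their number is the right hand side of $(*)$. Hence this number is the mod~2 Euler number of $s$.

At a fixed zero, the linearisation of $s$ splits into an invariant part $s^+$ and an anti-invariant part $s^-$. By Lemma~\ref{lem:no_degeneration}, the points of $\mathcal R$ are invariant configurations of index zero, with one sphere if $c>0$ and none if $c=0$. Constant disks are regular, so in both cases Lemma~\ref{lem:index} shows that $s^+$ is invertible. Thus $\mathcal R$ is finite and regular, and $s^-$ has index zero.

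In an equivariant chart near each fixed zero, add to $s$ a small cut-off linear term of finite rank, which vanishes on the fixed locus and makes $s^-$ invertible. The fixed zeros are unchanged, and are now non-degenerate. The other zeros form a compact set on which the involution is free, so a further equivariant perturbation supported away from the fixed locus makes them non-degenerate. They come in pairs, and the Euler number is $\#\mathcal R$ mod~2.
\end{proof}

\subsection{Cancelling disk bubbles}
\label{sec:bubbles}
We use the definition of the Fukaya category by Hamiltonian perturbations \cite{Se08}, in the monotone setting of \cite[Section~2]{Sh16}. Split-generation is tested on one object at a time, so we may fix a countable set of objects containing $L$. In that setting, the domain-dependent almost complex structure takes a prescribed value along each boundary component. For components labelled by $L$, we take this value to be our $J\in\J$.

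Let $\M$ be a moduli space of one of the kinds used there. It consists of solutions $u$ of the perturbed equation on a family of bordered surfaces, with fixed asymptotic chords and possibly with interior constraints. We also allow boundary constraints of the following form.
\begin{itemize}
\item For each $i$ in a subset $I\subset\{1,\ldots,r\}$, there are a point $\eta_i\in Y_i$ and a boundary point $p_i$ with $u(p_i)=g_i(\eta_i)$. The point $p_i$ moves freely on a specified union of boundary components labelled by $L$.
\item There may be one more such constraint, for $i=0$, in which the position of $p_0$ is fixed.
\end{itemize}
The perturbation data do not depend on the points $p_i$, $i\in I$. These points move independently and may pass through one another, so their collisions do not create boundary in $\M$. For $i\ge1$ the cycle $g_i(Y_i)$ has positive codimension in $L$, and we arrange that it avoids the endpoints of all chords. A point $p_i$ can then escape along a strip-like end only if a strip breaks off and carries it away. Monotonicity bounds the energy on $\M$ once its expected dimension is fixed.

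\begin{proposition}
\label{prop:cancel}
Let $\M$ have expected dimension $d\le1$, and let all choices be generic. If $d=0$, no bubbles form along $L$. If $d=1$, the ends of $\M$ at which bubbles form along $L$ come in pairs, and the two ends in a pair have the same principal curve.
\end{proposition}

\begin{proof}
{\it Step 1. Reduction.}
A Gromov limit consists of a principal curve, possibly broken, and of bubbles. Bubbles at interior points of the domain, and on Lagrangians other than $L$, are treated as in \cite{Sh16}. They are deleted, or replaced by simple chains if they carry an incidence condition, and this lowers the expected dimension by at least~2. Spheres which form along $L$, or are attached to disk bubbles on $L$, carry no constraints. We delete them too, and each one lowers the expected dimension by at least~2.

Apply Lemma~\ref{lem:underlying} to the non-constant disk bubbles on $L$, and let $w_1,\ldots,w_k$ be the distinct simple real spheres so obtained. Every constrained boundary point lies on the principal curve or on the real circle of some $w_j$. Each real circle is joined to the principal curve by a chain of real circles. So we can attach the $w_j$ one at a time, each by a single real node, to the principal curve or to an earlier sphere. If bubbles have formed at the fixed point $p_0$, we attach their spheres first, starting at $p_0$. Finally, we erase from a broken curve any stationary strip which is left without bubbles.

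A real sphere $w$ has $n-3+c_1(w)$ moduli, and a real node contributes $2-n$. The reduced curve therefore lies in a space of expected dimension at most
\begin{equation}
\label{eq:dimension}
d-k-b-\delta,
\end{equation}
where $b$ is the number of remaining breakings and $\delta\ge0$ is the Maslov index that was lost. The dimension is smaller still if a node coincides with another special point.

{\it Step 2. Transversality.}
These spaces are regular for generic choices. We first choose $J$, the cycles and the Floer data together. Floer strips are regular, and the distinct spheres $w_j$ and the cycles $Y_i$ can be moved independently by Lemma~\ref{lem:universal}. This takes care of trees of real spheres with constraints, and of strips carrying them. On every other domain the Hamiltonian term is domain-dependent, so the universal evaluation map at distinct boundary points is a submersion. Hence the usual inductive choice of perturbation data can be made transverse to all the trees and constraints.

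There is one unstable case, in which the whole principal curve is a stationary strip and $k=0$. It carries no constraints, so this is the familiar case $d=1$, with a bubble of Maslov index~2. The bubble is either a disk on another Lagrangian, which accounts for its obstruction number, or a sphere of Chern number one meeting the chord. Generic chords avoid such spheres. This is also true at their endpoints, because by Lemma~\ref{lem:index} the $J$-holomorphic spheres of Chern number one meet $L$ in a set of dimension at most $n-1$.

{\it Step 3. Reflection.}
By \eqref{eq:dimension}, bubbles form along $L$ only when $d=k=1$ and $b=\delta=0$. The limit is then an unbroken principal curve with a single disk bubble $v$, whose double is simple. It is cut out transversely, and its node is distinct from the other special points. By the gluing theorem for a transverse boundary node \cite[Section~4]{BC07}, it is the limit of exactly one end of $\M$.

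Replace $v$ by the disk $\zeta\mapsto\tau(v(\bar\zeta))$, and replace the node and the marked points on it by their conjugates. All these points lie on the boundary, so their images do not change, and we get another limit of the same kind. The two disks are the two halves of a simple sphere, so neither is a reparametrisation of the other. This gives the required pairing.
\end{proof}

Consider first the case without boundary constraints. The geometric statements behind Theorem~\ref{th:criterion} are the $A_\infty$ relations, the existence of cohomological units, the multiplicative properties of the closed-open and open-closed maps, their duality, and the Cardy relation. In \cite[Section~2]{Sh16}, each is proved by counting the ends of one-dimensional spaces $\M$, and the bound on the Maslov number serves only to control disk bubbles. By Proposition~\ref{prop:cancel}, the bubbles on $L$ contribute zero in characteristic~2. So these proofs apply to a real Lagrangian of minimal Maslov number one, with $w(L)=0$. This establishes Theorem~\ref{th:criterion} in the form stated.

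\subsection{Deforming the real Lagrangian}
Put
$$
\Lambda=\K[t_1,\ldots,t_r]/(t_1^2,\ldots,t_r^2),\qquad t_I=\prod_{i\in I}t_i,
$$
and let $\A=CF^*(L,L)$. We define a $\Lambda$-linear $A_\infty$ category $\B$ with two objects $L$ and $L^\flat$, both supported on $L$. All four morphism spaces are $\A\otimes\Lambda$. The coefficient of $t_I$ in a structure map counts rigid curves of the usual kind with boundary constraints indexed by $I$. The points $p_i$ range over the boundary components labelled by $L^\flat$.

When a curve breaks, the set $I$ is divided between the two pieces. This matches the multiplication in $\Lambda$, because $t_{I'}t_{I''}$ equals $t_{I'\sqcup I''}$ for disjoint sets and vanishes otherwise. All other ends of the one-dimensional moduli spaces cancel by Proposition~\ref{prop:cancel}. So the $A_\infty$ relations hold, with no curvature term. In the same way, curves with an interior constraint on $f$ define a $\Lambda$-linear Hochschild cocycle $\CO^*_\B(a)$ of $\B$. The full subcategory on the object $L$ is $\A\otimes\Lambda$, and $\CO^*_\B(a)$ restricts there to $\CO^*(a)\otimes1$.

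\begin{lemma}
\label{lem:restriction}
The restriction map $HH^*_\Lambda(\B)\to HH^*(L,L)\otimes\Lambda$ is an isomorphism.
\end{lemma}

\begin{proof}
Filter both Hochschild complexes by the powers of the maximal ideal of $\Lambda$. The filtrations are finite. The associated graded map is a direct sum of copies of the restriction map for $\A\subset\B\otimes_\Lambda\K$. The latter category consists of two copies of the same object, so the inclusion is a quasi-equivalence. It therefore induces an isomorphism on Hochschild cohomology.
\end{proof}

Next, fix a disk with one incoming boundary puncture and one boundary point $p_0$, and label its boundary by $L^\flat$. Count the rigid solutions with $p_0$ constrained to $Y_0$ and with further constraints indexed by $I$, giving them the weight $t_I$. This defines a $\Lambda$-linear map
$$
\Psi\colon CF^*(L^\flat,L^\flat)\to\Lambda,
$$
which is a chain map by Proposition~\ref{prop:cancel}. We define $\theta$ to be the composition
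$$
HH^*(L,L)\xrightarrow{\ \otimes1\ }HH^*(L,L)\otimes\Lambda\cong HH^*_\Lambda(\B)
\to HF^*(L^\flat,L^\flat)\xrightarrow{\ \Psi\ }\Lambda\to\K.
$$
The middle arrow takes the zeroth-order term of a cochain at $L^\flat$, and the last arrow takes the coefficient of $t_1\cdots t_r$. Note that $\theta$ does not depend on $a$.

\subsection{Computing the closed-open map}
\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
By Lemma~\ref{lem:restriction}, $\theta(\CO^*(a))$ is the coefficient of $t_1\cdots t_r$ in $\Psi(\CO^0_\B(a))$. Glue the domain defining $\CO^0_\B$ to the domain defining $\Psi$. The result is a disk with one interior and one boundary marked point, which we identify with $(D,0,1)$. So $\theta(\CO^*(a))$ counts the solutions of a perturbed equation on $D$, of Maslov index $c$, subject to the constraints \eqref{eq:constraints}.

Deform the perturbation datum to the one with zero Hamiltonian term and constant almost complex structure $J$. Keep the almost complex structure equal to $J$ along $\partial D$, and choose the path to be generic before its final point. By Proposition~\ref{prop:cancel}, the bubbles which occur before the final point cancel in pairs.

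It remains to exclude bubbles at the final point, where we may assume $c>0$. The double of a limit curve satisfies the hypothesis of Lemma~\ref{lem:no_degeneration}, so it has one non-constant component. A sphere bubble would contribute two. If the non-constant component came from a disk bubble, the principal disk would be constant. The interior marked point would then be mapped to $L$, and the chosen points of $A$ and $\bar A$ would have the same image, which the lemma forbids. So the limit is a point of $\mathcal R$.

Since $\mathcal R$ is regular, the cobordism gives $\theta(\CO^*(a))=\#\mathcal R$ mod~2. Now $(*)$ follows from Proposition~\ref{prop:parity}.
\end{proof}

\section{The closed-open map for non-toric real Lagrangians}
\label{sec:nontoric}

In this section we prove Proposition~\ref{prop:nontoric}. We will not need to compute quantum cohomology, because one well-chosen count of curves through two points is enough.

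\begin{lemma}
\label{lem:two_points}
Suppose an expression $\vartheta$ of the form \eqref{eq:weighted} vanishes on all classes of degree less than $2n$, and $\vartheta(\pt)=1$. Then $\CO^*$ is injective.
\end{lemma}

\begin{proof}
We have $\vartheta(a)=\int_Xa$. By Theorem~\ref{th:main}(a), integration over $X$ vanishes on $\ker\CO^*$, which is an ideal for the quantum product $*$. So if $a\in\ker\CO^*$, then $\int_Xa\cup b=\int_Xa*b=0$ for all $b$. By Poincar\'e duality, $a=0$.
\end{proof}

\subsection{Split-generation for del Pezzo surfaces}
\begin{proof}[Proof of Proposition~\ref{prop:nontoric}(a)]
View $X$ as a blow-up of $\CP^2$, and let $H$ be the class of a line. All classes of degree~2 are real by Lemma~\ref{lem:divisors}, so
$$
\vartheta(a)=\sum_{\beta\equiv H\bmod 2}\langle a,\tau^*a,H\rangle_\beta
$$
has the form \eqref{eq:weighted}. For homogeneous $a$, the contributing classes have $c_1(\beta)=|a|-1\in\{1,3\}$. They are represented by simple spheres, so $\beta^2\ge c_1(\beta)-2$ by adjunction. They also satisfy $\beta^2\equiv H^2=1$ mod~4. As $X$ has degree at least~4, the Hodge index theorem gives
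\begin{equation}
\label{eq:hodge}
4\gamma^2\le c_1(\gamma)^2\quad\text{for all }\gamma\in H_2(X;\Z).
\end{equation}
If $c_1(\beta)=1$, we get $-1\le\beta^2\le0$, which is impossible. So $\vartheta$ vanishes in degrees less than~4.

If $c_1(\beta)=3$, we get $\beta^2=1$. Write $\beta=H+2\gamma$. Then $\gamma$ lies in the orthogonal complement of $c_1$, which is an even negative definite lattice. If $\gamma\neq0$, then
$$
(\beta+H)^2=2\beta^2+2H^2-4\gamma^2\ge12,
$$
whereas \eqref{eq:hodge} gives $(\beta+H)^2\le9$. Hence $\beta=H$, and $\vartheta(\pt)=\langle\pt,\pt,H\rangle_H=1$. Now apply Lemma~\ref{lem:two_points} and Theorem~\ref{th:criterion}.
\end{proof}

\subsection{Split-generation for complete intersections}
\begin{proof}[Proof of Proposition~\ref{prop:nontoric}(b)]
The variety $X$ is smooth, of complex dimension $n=2m-2$. By the Lefschetz theorem it is simply connected, and a class in $H_2(X;\Z)$ is determined by its bidegree $(d_1,d_2)$. Its Chern number is $(m-1)(d_1+d_2)$. Let $e_0,\ldots,e_m$ be the coordinate points of the first factor. The subvarieties
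$$
F_j=\{e_j\}\times\{y_j=0\}\subset X
$$
are real cycles of complex codimension $m-1$. The two hyperplane classes are also real, so
$$
\vartheta(a)=\sum_{\beta\equiv(m,1)\bmod 2}\langle a,\tau^*a,F_1,\ldots,F_m\rangle_\beta
$$
has the form \eqref{eq:weighted}. We compute it using the integrable complex structure.

A connected curve of degree $d_1$ in $\CP^m$ spans a subspace of dimension at most $d_1$. So a curve meeting $F_1,\ldots,F_m$ has $d_1\ge m-1$, and the congruence forces $d_1\ge m$ and $d_2\ge1$. On the other hand, \eqref{eq:c} reads
$$
(m-1)(d_1+d_2)=|a|+(m-1)(m-3),
$$
and $|a|\le4(m-1)$. Therefore only $a=\pt$ and $\beta=(m,1)$ can contribute. By Lemma~\ref{lem:two_points} and Theorem~\ref{th:criterion}, it remains to prove that
\begin{equation}
\label{eq:count}
\langle\pt,\pt,F_1,\ldots,F_m\rangle_{(m,1)}=1.
\end{equation}

Choose general points $(x,y)$ and $(x',y')$ of $X$. We may assume that all their coordinates are non-zero, that $x_0=x_0'=1$, that $x_j\neq x_j'$ for $j\ge1$, and that the numbers $\zeta_j=-y_j/y_j'$ are distinct.

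A stable map counted in \eqref{eq:count} has a unique component $C$ which the second projection does not contract. It maps isomorphically onto the line $\zeta\mapsto y+\zeta y'$. Let $m-\delta$ be the degree of $C$ in the first factor. The marked points lie over the distinct values $\zeta=0,\infty,\zeta_1,\ldots,\zeta_m$, and their first projections are $x,x',e_1,\ldots,e_m$. If $C$ misses the prescribed point over one of these values, then another non-constant component lies over that value. So this happens at most $\delta$ times.

Multiply the coordinates of the first projection of $C$ by a form of degree $\delta$ which vanishes at those values. We get a non-zero vector $s(\zeta)$ of polynomials of degree at most $m$, with
\begin{equation}
\label{eq:interpolation}
s(0)\in\C x,\qquad s(\infty)\in\C x',\qquad s(\zeta_j)\in\C e_j\quad(1\le j\le m).
\end{equation}
Here $s(\infty)$ is the coefficient of $\zeta^m$. If $\delta>0$, then $s$ has a zero on $\CP^1$.

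Put $Q(\zeta)=\prod_{j=1}^m(y_j+\zeta y_j')$. The last $m$ conditions in \eqref{eq:interpolation} say that $s_0$ is a constant multiple of $Q$, and that $s_j$ is $Q/(y_j+\zeta y_j')$ times a polynomial of degree at most one. The first two conditions determine these polynomials. Up to a common scalar,
\begin{equation}
\label{eq:curve}
s_j(\zeta)=Q(\zeta)\,\frac{x_jy_j+\zeta x_j'y_j'}{y_j+\zeta y_j'},\qquad 0\le j\le m.
\end{equation}
This vector has no zeros on $\CP^1$. Indeed, $s_0=Q$ vanishes only at $\zeta_1,\ldots,\zeta_m$, and $s_j(\zeta_j)\neq0$ because $x_j\ne x_j'$. Hence $\delta=0$, and the stable map is $\zeta\mapsto(s(\zeta),y+\zeta y')$.

Conversely, this curve lies on $X$, because the vectors $(x_jy_j)_j$ and $(x_j'y_j')_j$ both satisfy the two linear equations defining $X$. So there is exactly one stable map. The same computation over $\C[\epsilon]/(\epsilon^2)$ shows that it has no first-order deformations preserving the constraints. As the expected dimension is zero, it is cut out transversely, and \eqref{eq:count} follows.
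\end{proof}

\subsection{Limits of Theorem~\ref{th:main}}
The count \eqref{eq:count} does not depend on the involution, but it matters that the classes $F_j$ are real.

\begin{proposition}
\label{prop:fail}
For each $m\ge3$, the symplectic manifold from Proposition~\ref{prop:nontoric}(b) has an anti-symplectic involution whose fixed locus is non-empty and does not split-generate $\Fuk(X)_0$.
\end{proposition}

\begin{proof}
For a real matrix $M$ of size $m+1$, consider
$$
X_M=\{y^Tx=y^TMx=0\}\subset\CP^m\times\CP^m
$$
with complex conjugation. It has real points. If $M$ has distinct complex eigenvalues, then $X_M$ is smooth, and is symplectomorphic to $X$ by Moser's theorem.

Let $M_0$ have a Jordan block of size two for each of the eigenvalues $\pm\sqrt{-1}$, and let its other eigenvalues be simple. The right and left eigenvectors for $\sqrt{-1}$ give a singular point of $X_{M_0}$, which is not real. Use a Jordan basis and the chart $x_0=y_1=1$, and eliminate $y_0$ by the first equation. The second equation then has quadratic part $-x_1^2+\tilde y^TN\tilde x$, where $\tilde x,\tilde y$ are the remaining coordinates and $N$ is invertible. So the singular point is a node.

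For a generic small real perturbation $M$ of $M_0$, the vanishing cycle of this node is a Lagrangian sphere $S\subset X_M$, disjoint from the real locus. It has dimension $2m-2\ge4$, so it is monotone, with minimal Maslov number $2m-2$ and $w(S)=0$. Its Floer complex has two generators of the same parity, so $HF^*(S,S)\ne0$. A non-zero object disjoint from $L$ is not split-generated by $L$.
\end{proof}

We have proved only that the condition in Theorem~\ref{th:main}(b) is sufficient, and we do not know whether it is necessary. A natural test case is the cubic surface with 27 real lines. There the classes $H$ and $2c_1-H$ both consist of twisted cubics and are congruent mod~2. Their contributions to $\vartheta(\pt)$ cancel, so the proof of Proposition~\ref{prop:nontoric}(a) does not extend. We leave open whether the real locus of this surface split-generates.

\end{document}
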